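\documentclass[12pt, letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1truein]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\seq}{\subseteq}
\newcommand{\etamat}{\eta_{\mathrm{mat}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\frk}{\operatorname{frk}}
\newcommand{\Ent}{\operatorname{H}}

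\title{A short proof of the matroid formula\\ for the exponent of $\M$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    For an intersection-closed family $\M\seq 2^{[k]}$ containing $[k]$, let $m(n,\M)$ be the largest number of words in $[n]^k$ such that the positions where any two of them agree form a member of $\M$. Kupavskii and Terekhov expressed the growth exponent of $m(n,\M)$, and hence that of $(k,L)$-systems, through almost entropic matroids.

    We give a short self-contained proof of their theorem. The lower bound is a pigeonhole argument on typical sequences. The upper bound consists of a greedy rounding and a first-moment estimate for random hashing.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. Throughout, $k\ge1$ is fixed, $U=[k]$, and logarithms are to base $2$ unless another base is shown. For a vector $x$ and a set $A$ of its indices, put $x_A=(x_u)_{u\in A}$.

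Given $L\seq\{0,\ldots,k-1\}$, a family of $k$-subsets of $[n]$ is a \emph{$(k,L)$-system} if all intersections of two distinct members have their sizes in $L$. The study of the largest size $m(n,k,L)$ of such a family goes back to Deza, Erd\H{o}s and Frankl~\cite{DEF}. F\"uredi~\cite{Furedi} reduced it, up to a constant factor, to a problem about words.

\begin{definition}
    A \emph{closure system} is a family $\M\seq2^U$ that contains $U$ and is closed under intersections. We write $\cl(A)$ for the smallest member of $\M$ that contains $A$. A family $\F\seq[n]^k$ is an \emph{$\M$-system} if $\{u\in U:x_u=y_u\}\in\M$ for all $x,y\in\F$. The largest size of an $\M$-system in $[n]^k$ is denoted by $m(n,\M)$.
\end{definition}

F\"uredi's theorem, in the form of~\cite[Theorem~1.1]{KT}, states that
\begin{equation}\label{eq:furedi}
    m(n,k,L)=\Theta_k\Big(\max_{\M}m(n,\M)\Big),
\end{equation}
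where $\M$ runs over the closure systems in which every member other than $U$ has its size in $L$. Kupavskii and Terekhov~\cite{KT} determined the exponent of $m(n,\M)$. Their answer uses two further notions.

\begin{definition}
    The \emph{entropy function} of a finite-support random vector $(\xi_v)_{v\in V}$ is the map $C\mapsto\Ent(\xi_C)$ on $2^V$, where $\Ent$ is the Shannon entropy. A pointwise limit of entropy functions is called \emph{almost entropic}. A matroid $N$ is \emph{almost entropic} if its rank function $\rk_N$ is.
\end{definition}

\begin{definition}[\cite{KT}]
    Let $N$ be a matroid on a finite set $V$ with closure operator $\cl_N$. For a map $f:U\to2^V$, put $f(A)=\bigcup_{u\in A}f(u)$. The map $f$ is a \emph{folding} of $N$ into $\M$ if
    \[
        \cl_N(f(U))=V\qquad\text{and}\qquad \cl_N(f(\cl(A)))=\cl_N(f(A))\quad\text{for all }A\seq U.
    \]
    Its \emph{rank} is $\max(1,\max_u|f(u)|)$. The \emph{folding rank} $\frk_N(\M)$ is the least rank of a folding of $N$ into $\M$, or $+\infty$ if there is none.
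\end{definition}

\begin{theorem}[Kupavskii and Terekhov, {\cite[Theorem~1.2]{KT}}]\label{thrm:main}
    Every closure system $\M$ satisfies
    \[
        m(n,\M)=n^{\etamat(\M)+o(1)},\qquad\text{where}\quad
        \etamat(\M)=\sup_N\frac{\rk(N)}{\frk_N(\M)}
    \]
    and the supremum is over all almost entropic matroids $N$.
\end{theorem}

Substituting this into~\eqref{eq:furedi} gives the exponent of $(k,L)$-systems.

\begin{corollary}[{\cite[Corollary~1.3]{KT}}]
    We have $m(n,k,L)=n^{\etamat(k,L)+o(1)}$, where $\etamat(k,L)$ is the maximum of $\etamat(\M)$ over the closure systems in~\eqref{eq:furedi}.
\end{corollary}

Entropy has since been used by Shimizu and Tokushige~\cite{ST} to show that the supremum over all matroids can be strictly larger, even for $(k,L)$-systems, and by Tokushige~\cite{Tokushige} to disprove F\"uredi's conjecture on exponents. In database theory, Gogacz and Toru\'nczyk~\cite{GT} had earlier characterized worst-case sizes under functional dependencies by entropy vectors. As far as we know, the only proof of Theorem~\ref{thrm:main} is the original one.

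In this paper, we prove Theorem~\ref{thrm:main} using only the inequalities of Chebyshev and Jensen and the basic properties of entropy. The argument also gives much smaller near-optimal matroids than the original one; see Proposition~\ref{prop:small}.

\paragraph{Proof method}
For the lower bound, the proof in~\cite{KT} modifies the approximating random variables until they satisfy the required functional dependencies exactly. It then makes them quasi-uniform, passes to codes, takes products, and transfers the result along a folding. We leave the variables unchanged. Among typical sequences each dependency holds up to a short list of possibilities, and one application of the pigeonhole principle makes all of them exact. A similar pruning is used for another purpose in~\cite[Claim~A.3]{KT}.

For the upper bound, we keep the outline of~\cite{KT}: take the entropy function of an $\M$-system, make it integral, and split each coordinate into elements of rank at most one. Both steps have short direct proofs.
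\begin{itemize}
    \item In~\cite{KT}, integrality comes from a rational approximation based on M\"obius inversion. We round the unnormalized entropies greedily, at a cost of fewer than $|\M|$ bits. The idea of perturbing by rank-one functions is due to Mat\'u\v{s}~\cite{Matus}, and Csirmaz~\cite[Section~4]{Csirmaz} also uses it for rounding.
    \item In~\cite{KT}, the splitting rests on Mat\'u\v{s}'s theorem on free expansions~\cite[Theorem~4]{Matus}. It is reproved in~\cite[Appendix~A]{KT} by random hashing, with quasi-uniform variables, high moments, pruning and compactness. We hash in the same way, but a single first moment suffices. The computation is the collision count familiar from the leftover hash lemma~\cite{ILL}, which also has versions for several sources~\cite[Lemma~5]{CY}.
\end{itemize}

\paragraph{Paper structure}
Section~\ref{sec:prelim} restates the definitions in the form we use and recalls two standard facts about entropy. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two halves of Theorem~\ref{thrm:main} and are independent of each other. Section~\ref{sec:discussion} contains two quantitative remarks.

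\section{Preliminaries}\label{sec:prelim}

\subsection{Closure systems and foldings}

From now on, a closure system $\M$ is fixed. A family $\F\seq[n]^k$ is an $\M$-system if and only if
\begin{equation}\label{eq:dependency}
    x_A=y_A\ \Longrightarrow\ x_{\cl(A)}=y_{\cl(A)}\qquad\text{for all }x,y\in\F\text{ and }A\seq U.
\end{equation}
Indeed, \eqref{eq:dependency} says that whenever the set on which $x$ and $y$ agree contains $A$, it contains $\cl(A)$. This happens exactly when that set belongs to $\M$.

Call a function $g$ on $2^U$ \emph{compatible} if $g(\cl(A))=g(A)$ for all $A\seq U$. By~\eqref{eq:dependency}, any random vector with values in an $\M$-system has a compatible entropy function.

Two nested sets in a matroid have the same closure exactly when they have the same rank. Hence $f$ is a folding of $N$ into $\M$ if and only if
\begin{equation}\label{eq:folding}
    g(A)=\rk_N(f(A))\quad\text{is compatible and}\quad g(U)=\rk(N).
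\end{equation}
In particular, $\rk(N)\le|f(U)|$ for every folding $f$, so $0\le\etamat(\M)\le k$.

\subsection{Entropy}

All random variables have finite support. We use the basic properties of entropy freely; see~\cite{Yeung}. In particular, entropy functions vanish on $\emptyset$ and are monotone and submodular, and so are their limits.

\paragraph{Typical sequences}
Given a random vector $\xi=(\xi_u)_{u\in U}$, take $t$ independent copies of it, and let $X_u$ be the list of their $u$-th coordinates. For a value $x$ of $X=(X_u)_{u\in U}$, write $p(x_A)=\P(X_A=x_A)$ and $p(x)=p(x_U)$. Let $T$ be the set of \emph{typical} values $x$, namely those with
\begin{equation}\label{eq:typical}
    \big|\log p(x_A)+t\Ent(\xi_A)\big|\le t^{2/3}\qquad\text{for all }A\seq U.
\end{equation}
The variable $-\log p(X_A)$ is a sum of $t$ independent copies of a bounded variable with mean $\Ent(\xi_A)$. By Chebyshev's inequality, $\P(X\in T)\to1$ as $t\to\infty$.

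\paragraph{Dilution}
The following way of scaling entropies down is due to Zhang and Yeung~\cite{ZY}. Toss a coin $J$, independent of $\xi$, that shows heads with probability $\lambda$. Let $\xi'=\xi$ on heads, and let $\xi'$ be some fixed value of $\xi$ on tails. Then $\Ent(\xi'_A\mid J)=\lambda\Ent(\xi_A)$, and therefore
\begin{equation}\label{eq:dilution}
    \lambda\Ent(\xi_A)\le\Ent(\xi'_A)\le\lambda\Ent(\xi_A)+\Ent(J).
\end{equation}
Here $\Ent(J)\le1$, and $\Ent(J)\to0$ as $\lambda\to0$.

\section{Lower bound via typical sequences}\label{sec:lower}

\begin{theorem}\label{thrm:lower}
    Let $N$ be an almost entropic matroid that has a folding $f$ into $\M$ of rank $d$. Then
    \[
        \liminf_{n\to\infty}\log_n m(n,\M)\ge\frac{\rk(N)}{d}.
    \]
\end{theorem}
\begin{proof}
    Put $g(A)=\rk_N(f(A))$ and fix $\epsilon>0$. Choose a random vector $\zeta$ whose entropy function differs from $\rk_N$ by less than $\epsilon$ everywhere, and set $\xi_u=\zeta_{f(u)}$. Then $|\Ent(\xi_A)-g(A)|<\epsilon$ for all $A\seq U$.

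    Let $t=\lfloor(\log n)/(d+\epsilon)\rfloor$, and let $T$ be the typical set for $t$ copies of $\xi$. For all large $n$ we have $\P(X\in T)\ge1/2$ and, by~\eqref{eq:typical},
    \[
        2^{-t(g(A)+\epsilon)}\le p(x_A)\le2^{-t(g(A)-\epsilon)}\qquad\text{for all }x\in T\text{ and }A\seq U.
    \]
    Together with~\eqref{eq:folding}, these inequalities give three facts.
    \begin{enumerate}
        \item Since $g(U)=\rk(N)$, we have $|T|\ge2^{t(\rk(N)-\epsilon)-1}$.
        \item Since $g(\{u\})\le d$, each coordinate takes at most $2^{t(d+\epsilon)}\le n$ values on $T$. After renaming these values, $T\seq[n]^k$.
        \item Since $g(\cl(A))=g(A)$, each $x\in T$ has $p(x_{\cl(A)})\ge2^{-2\epsilon t}p(x_A)$. So, for a given value of $x_A$, there are at most $2^{2\epsilon t}$ possible values of $x_{\cl(A)}$ with $x\in T$.
    \end{enumerate}
    For each $A$ and each value of $x_A$, arrange these possible values in a list, and let $\ell_A(x)$ be the position of $x_{\cl(A)}$ in the list of $x_A$. Colour $x\in T$ by the vector $(\ell_A(x))_{A\seq U}$. There are at most $2^{2^{k+1}\epsilon t}$ colours.

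    If $x$ and $y$ have the same colour and $x_A=y_A$, then $x_{\cl(A)}$ and $y_{\cl(A)}$ occupy the same position in the same list, so they are equal. By~\eqref{eq:dependency}, every colour class is an $\M$-system. The largest class gives
    \[
        \log m(n,\M)\ge t\big(\rk(N)-\epsilon-2^{k+1}\epsilon\big)-1.
    \]
    Divide by $\log n$, let $n\to\infty$, and then let $\epsilon\to0$.
\end{proof}

Taking the supremum over $N$ and $f$, we obtain $m(n,\M)\ge n^{\etamat(\M)-o(1)}$.

\section{Upper bound via rounding and hashing}\label{sec:upper}

We turn a compatible entropy function into an almost entropic matroid in two steps. The first makes its values integers.

\begin{lemma}\label{lemma:rounding}
    For every compatible entropy function $g$ on $2^U$, there is an integer-valued compatible entropy function $h$ with $g\le h\le g+|\M|-1$.
\end{lemma}
\begin{proof}
    Let $g$ be the entropy function of $\xi$. In this proof, $B$ runs over $\M\setminus\{U\}$. For each $B$, toss a biased coin of entropy $c_B\in[0,1]$, independently of $\xi$ and of the other coins, and append its outcome to every $\xi_u$ with $u\notin B$. The new vector has the entropy function
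    \[
        h(A)=g(A)+\sum_{B\not\supseteq A}c_B.
    \]
    It satisfies the stated bounds. It is compatible because $B\supseteq A$ if and only if $B\supseteq\cl(A)$.

    It remains to choose the numbers $c_B$. We have
    \[
        h(U)-h(A)=g(U)-g(A)+\sum_{B\supseteq A}c_B.
    \]
    For $A\in\M\setminus\{U\}$, the last sum consists of $c_A$ and of terms with $|B|>|A|$. Go through these sets $A$ in order of decreasing size, each time choosing $c_A\in[0,1)$ so that $h(U)-h(A)$ is an integer. By compatibility, $h(U)-h(A)$ is then an integer for every $A\seq U$. The case $A=\emptyset$ shows that $h(U)$ is an integer, and hence so is every $h(A)$.
\end{proof}

The second step splits each coordinate into $d$ small pieces. The formula below is that of the natural matroid of a polymatroid~\cite{Helgason}, and the statement is a special case of Mat\'u\v{s}'s convolution theorem~\cite[Theorem~2]{Matus}. We prove it directly.

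\begin{lemma}\label{lemma:hashing}
    Let $h$ be an entropy function on $2^U$ and let $d\ge1$ be an integer. Put $V=U\times[d]$ and $f(A)=A\times[d]$. Then the function
    \[
        r(C)=\min_{A\seq U}\big(h(A)+|C\setminus f(A)|\big),\qquad C\seq V,
    \]
    is almost entropic.
\end{lemma}
\begin{proof}
    Let $h$ be the entropy function of $\xi$, and define $X$, $p$ and $T$ from $t$ copies of $\xi$. Independently for each $v=(u,j)\in V$, choose a uniformly random function $\phi_v$ from the set of values of $X_u$ to $\{0,1\}^t$. Write $\phi(x)=(\phi_{(u,j)}(x_u))_{(u,j)\in V}$ and $Z=\phi(X)$. Entropies of $Z$ are always computed with $\phi$ fixed.

    Fix $C\seq V$. For every $A\seq U$, the vector $Z_C$ is determined by $X_A$ and $t|C\setminus f(A)|$ further bits. Hence
    \begin{equation}\label{eq:hash-upper}
        \Ent(Z_C)\le t\,r(C)\qquad\text{for every }\phi.
    \end{equation}

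    For the opposite bound, put $q(x)=\P\big(Z_C=\phi(x)_C\big)$, again with $\phi$ fixed, so that
    \[
        \Ent(Z_C)=\sum_x p(x)\log\frac1{q(x)}.
    \]
    If a value $y$ of $X$ agrees with $x$ exactly on $A$, then $\phi(y)_C=\phi(x)_C$ with probability $2^{-t|C\setminus f(A)|}$ over the choice of $\phi$. The sum of $p(y)$ over such $y$ is at most $p(x_A)$. So for $x\in T$, by~\eqref{eq:typical},
    \[
        \E_\phi\,q(x)\le\sum_{A\seq U}p(x_A)\,2^{-t|C\setminus f(A)|}\le2^{\,k+t^{2/3}-t\,r(C)}.
    \]
    Discard the terms of $\Ent(Z_C)$ with $x\notin T$, which are non-negative, and apply Jensen's inequality to the others. This gives
    \begin{equation}\label{eq:hash-lower}
        \E_\phi\Ent(Z_C)\ge\P(X\in T)\big(t\,r(C)-t^{2/3}-k\big)=t\,r(C)-o(t).
    \end{equation}

    By~\eqref{eq:hash-upper} and~\eqref{eq:hash-lower}, the sum $\sum_{C\seq V}\big(t\,r(C)-\Ent(Z_C)\big)$ has non-negative terms and expectation $o(t)$. Thus for each $t$ we can fix $\phi$ so that $\Ent(Z_C)=t\,r(C)-o(t)$ for all $C$ at once. Now dilute $Z$ with $\lambda=1/t$. By~\eqref{eq:dilution}, the resulting entropy functions tend to $r$.
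\end{proof}

\begin{theorem}\label{thrm:upper}
    Let $g$ be a compatible entropy function on $2^U$, and let $d\ge1$ be an integer with $d\ge g(\{u\})+|\M|-1$ for all $u\in U$. Then there is an almost entropic matroid $N$ on $U\times[d]$ with $\rk(N)\ge g(U)$ and $\frk_N(\M)\le d$.
\end{theorem}
\begin{proof}
    Take $h$ from Lemma~\ref{lemma:rounding}, and then $f$ and $r$ from Lemma~\ref{lemma:hashing}. The function $r$ is integer-valued, and $0\le r(C)\le|C|$, as the choice $A=\emptyset$ shows. Being almost entropic, it is also monotone and submodular. So $r$ is the rank function of an almost entropic matroid $N$.

    Since $h(\{u\})\le d$ for all $u$, subadditivity gives $h(A)\le h(B)+d|A\setminus B|$ for all $A,B\seq U$, with equality for $B=A$. This means that $r(f(A))=h(A)$. By~\eqref{eq:folding}, $f$ is a folding of rank $d$, and $\rk(N)=h(U)\ge g(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
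    Let $g$ be the entropy function of a uniformly random member of a largest $\M$-system in $[n]^k$. It is compatible, $g(U)=\log m(n,\M)$, and $g(\{u\})\le\log n$ for all $u$. Theorem~\ref{thrm:upper} with $d=\lfloor\log n\rfloor+|\M|$ shows that $\etamat(\M)\ge g(U)/d$. Hence
    \[
        \log m(n,\M)\le\etamat(\M)\big(\log n+|\M|\big).
    \]
    The matching lower bound was proved in Section~\ref{sec:lower}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The upper bound for a fixed alphabet}

In the last proof, we may replace $g$ by $sg$, the entropy function of $s$ independent copies. This gives $s\log m(n,\M)\le\etamat(\M)(s\log n+|\M|)$. Letting $s\to\infty$, we get $m(n,\M)\le n^{\etamat(\M)}$ for every $n$, which recovers the bound in~\cite[Theorem~3.3]{KT}.

\subsection{The size of near-optimal matroids}

Scaling $g$ down instead of up produces small matroids.

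\begin{proposition}\label{prop:small}
    For every integer $d>|\M|$, there is an almost entropic matroid $N$ on $kd$ elements with
    \[
        \frac{\rk(N)}{\frk_N(\M)}\ge\Big(1-\frac{|\M|}{d}\Big)\etamat(\M).
    \]
\end{proposition}
\begin{proof}
    Put $D=d-|\M|$. For $n\ge2^D$, dilute a uniformly random member of a largest $\M$-system in $[n]^k$ with $\lambda=D/\log n$. The diluted vector takes values in the same $\M$-system, so its entropy function $g$ is compatible. By~\eqref{eq:dilution}, $g(\{u\})\le D+1$ and $g(U)\ge D\log_n m(n,\M)$. Theorem~\ref{thrm:upper} gives an almost entropic matroid on $U\times[d]$ with folding rank at most $d$ and rank at least $D\log_n m(n,\M)$. There are finitely many matroids on this ground set, so one of them occurs for infinitely many $n$. By Theorem~\ref{thrm:main}, its rank is at least $D\etamat(\M)$.
\end{proof}

For $\epsilon\in(0,1)$, the choice $d=\lceil|\M|(1+1/\epsilon)\rceil$ gives a ratio of at least $\etamat(\M)/(1+\epsilon)$ on at most $3k|\M|/\epsilon$ elements. In~\cite[Theorem~9.2]{KT}, the ratio $(\etamat(\M)-\epsilon)/(1+\epsilon)$ is obtained with the bound $k|\M|^22^{|\M|+1}/\epsilon$ on the number of elements.

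\end{document}
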